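# A tail estimate and the stability of local zeta functions

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of the theorem of Phong and Sturm that $c\mapsto\int|g(z,c)|^{-\delta}dV$ is finite and continuous near $c=0$ whenever $g$ is holomorphic and the integral is finite at $c=0$. The proof bounds the tail of the integral by a truncated integral, which is trivially stable. The bound comes from one application of Hörmander's basic $L^2$ inequality with a smooth weight, and that inequality is proved in the Appendix. No resolution of singularities, extension theorem, twisted estimate, openness theorem, or induction on the dimension is used.

## 1. Introduction

This paper concerns the behavior of the local zeta function

$$(1.1)\qquad \int_{B^{(n)}}|f(z)|^{-\delta}\,dV$$

as $f$ varies. Here $B^{(n)}$ is the unit polydisk in $\mathbb C^n$, $f=(f_1,\dots,f_J)$ is a vector of holomorphic functions, and $|f|^2=\sum|f_j|^2$. The question is whether a small change in $f$ can concentrate mass near its zeros. For real-analytic functions it can, by an example of Varchenko. For holomorphic functions, Tian proved stability in dimension 2, and Lichtin and Siu obtained partial results in higher dimensions (see [13, §1]). Phong and Sturm [13] settled the case of one-parameter deformations in every dimension. Their proof combines a stratification of spaces of rational integrands, Hironaka's theorem, and a lemma of Siu which rests on the Ohsawa–Takegoshi extension theorem.

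Several other proofs are now known. Demailly and Kollár [7] treated general plurisubharmonic weights, again using resolution and extension. The shortest proofs known to us came after the openness theorems of Berndtsson [2] and Guan and Zhou [9].

- Hiep [11] argues by induction on the dimension, applying the Ohsawa–Takegoshi theorem at each step. Darvas and Zhang [6] have recently adapted this argument to singular spaces.
- Chen [3, Lemma 3.3, Proposition 4.1] corrects a cut-off function to a holomorphic function close to 1, using the Donnelly–Fefferman estimate and an auxiliary plurisubharmonic function with prescribed poles. This gives uniform bounds and openness, which together give continuity.
- Guan, Li and Zhou [8] bound the integral over a deep sublevel set, using a twisted $\bar\partial$ estimate of Guan and Zhou [10]. Their bound loses a little in the exponent, and they use strong openness to absorb the loss.

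Each of these three proofs needs a refinement of Hörmander's inequality with singular weights. Each also reaches continuity by way of an exponent larger than $\delta$.

We show that neither is necessary. Write the integrand as $e^{-\varphi}$ with $\varphi\le0$, and cut off between the levels $\varphi=-2A$ and $\varphi=-A$. The cut-off has slope of order $1/A$ in the variable $\varphi$. On the same range, $e^{\varphi/A}$ has second derivative of order $1/A^2$, which is exactly what Hörmander's inequality requires. Since $0\le e^{\varphi/A}\le1$, adding this function to the weight costs only a factor $e$. The result is a tail estimate with an absolute constant and no loss in the exponent, and continuity follows from it by bounded convergence.

The idea of correcting a cut-off to a holomorphic function with no zeros is taken from [3], [8] and [10]. Our contribution is to reduce the whole theorem to the smooth, untwisted inequality by this choice of weight. We obtain the theorem of [13] in the following form, which allows any number of parameters and any smaller polydisk $B_r^{(n)}=\{|z_j|<r\}$.

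**MAIN THEOREM.** *Let $g(z,c)$ be a $J$-vector of holomorphic functions on $B^{(n)}\times B^{(d)}$, and let $\delta$ be a real number with $\int_{B^{(n)}}|g(z,0)|^{-\delta}dV<\infty$. For every $0<r<1$ there is $\rho>0$ such that*

$$c\ \longmapsto\ \int_{B_r^{(n)}}|g(z,c)|^{-\delta}\,dV$$

*is finite and continuous on $B_\rho^{(d)}$.*

Section 2 contains the tail estimate, and Section 3 the proof of the Main Theorem. Section 4 records the consequences for arbitrary perturbations and for distribution functions. The Appendix proves the case of Hörmander's inequality that we use. Apart from basic facts on integration, Hilbert spaces and plurisubharmonic functions, the only result quoted without proof is the smoothness of solutions of a scalar elliptic equation.

## 2. The tail estimate

We use the following notation.

- $B=B^{(n)}$, $B_r=B_r^{(n)}$, and $dV$ is Lebesgue measure.
- $\partial_j=\partial/\partial z_j$ and $\bar\partial_j=\partial/\partial\bar z_j$. The Levi form of $\Phi$ is $\mathcal L_\Phi(\xi)=\sum_{j,k}(\partial_j\bar\partial_k\Phi)\,\xi_j\bar\xi_k$.
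- $\chi:\mathbb R\to[0,1]$ is a fixed smooth function with $\chi=0$ on $(-\infty,-2]$, $\chi=1$ on $[-1,\infty)$, and $|\chi'|\le2$.
- For $A>0$ and $\varphi\le0$, the truncated tail of $e^{-\varphi}$ is

$$(2.1)\qquad T_A(\varphi)=\int_{B\cap\{\varphi\le-A\}}\min(e^{-\varphi},e^{2A})\,dV .$$

Once the truncated tail is small, it controls the true tail.

**THEOREM 1.** *Let $\varphi\le0$ be plurisubharmonic on a neighborhood of $\overline B$, and let $A>0$. If $T_A(\varphi)\le\kappa:=\frac1{400}\left(\frac\pi4\right)^n$, then*

$$(2.2)\qquad \int_{B_{1/2}\cap\{\varphi<-A\}}e^{-\varphi}\,dV\ \le\ 325\,T_A(\varphi).$$

The proof uses the following classical inequality, which is established in the Appendix.

**LEMMA 2.1** (Hörmander). *Let $\Phi$ and $h$ be smooth real functions on a neighborhood of $\overline B$, with $\Phi$ plurisubharmonic. Let $H\ge0$ be a continuous function on $\overline B$ such that*

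$$(2.3)\qquad \Big|\sum_j\xi_j\,\partial_jh\Big|^2\le H\,\mathcal L_\Phi(\xi)\qquad\text{on } B,\ \text{for all }\xi\in\mathbb C^n .$$

*Then there is a holomorphic function $F$ on $B$ with*

$$\int_B|h-F|^2e^{-\Phi}dV\le\int_BHe^{-\Phi}dV .$$

*Proof of Theorem 1.* Write $T=T_A(\varphi)$, and suppose first that $\varphi$ is smooth. Set

$$t=\varphi/A,\qquad h=\chi(t),\qquad \Phi=\varphi+e^{t}.$$

Since $\varphi$ is plurisubharmonic,

$$\mathcal L_\Phi(\xi)\ge e^t\Big|\sum_j\xi_j\partial_jt\Big|^2 .$$

Thus (2.3) holds with $H=\chi'(t)^2e^{-t}$. This function is at most $4e^2$, and it vanishes outside the shell $S=B\cap\{-2A\le\varphi\le-A\}$. Because $\varphi\le\Phi\le\varphi+1$, Lemma 2.1 gives a holomorphic function $F$ on $B$ with

$$(2.4)\qquad \int_B|h-F|^2e^{-\varphi}dV\le4e^3\int_Se^{-\varphi}dV\le81\,T .$$

We claim that $F$ is close to 1. Since $e^{-\varphi}\ge1$, (2.4) gives $\|h-F\|_{L^2(B)}\le9\sqrt T$. Since $h=1$ where $\varphi>-A$, we also have $\|1-h\|_{L^2(B)}\le\sqrt T$. Hence $\|1-F\|^2_{L^2(B)}\le100\,T$. For $z\in B_{1/2}$, the mean value inequality on the polydisk of radius $1/2$ about $z$ yields

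$$|1-F(z)|^2\le(4/\pi)^n\cdot100\,T\le\tfrac14 .$$

Thus $|F|\ge\frac12$ on $B_{1/2}$. On $\{\varphi<-2A\}$ we have $h=0$, so (2.4) implies

$$\int_{B_{1/2}\cap\{\varphi<-2A\}}e^{-\varphi}dV\le4\int_B|h-F|^2e^{-\varphi}dV\le324\,T .$$

The shell $S$ contributes at most $T$ more. This proves (2.2) for smooth $\varphi$.

In general, the hypothesis $T\le\kappa$ excludes $\varphi\equiv-\infty$. Convolution therefore gives smooth plurisubharmonic functions $\varphi_\varepsilon\le0$ which decrease to $\varphi$ near $\overline B$. Since $\varphi_\varepsilon\ge\varphi$, we have $T_A(\varphi_\varepsilon)\le T$. Apply (2.2) to $\varphi_\varepsilon$, and let $\varepsilon\to0$ by monotone convergence. $\square$

*Remark.* Theorem 1 is a relative of [8, Theorem 1.1]. Up to the constant and the choice of cut-off, (2.4) can also be obtained from the twisted estimate [8, Lemma 2.2], by taking $\psi=\varphi/A$ and $t_0=B_0=1$ there. The argument above shows that at this scale no twist is needed.

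## 3. Stability of the integrals

The next statement is known ([11, Main Theorem (i)], [8, Corollary 1.2]; below the critical exponent, [7]). Theorem 1 gives it directly.

**THEOREM 2.** *Let $\varphi_k\le0$ be plurisubharmonic functions on an open set $\Omega\subset\mathbb C^n$, possibly identically $-\infty$, which converge almost everywhere to $\varphi$. If $e^{-\varphi}$ is locally integrable, then for every compact $K\subset\Omega$,*

$$\int_K|e^{-\varphi_k}-e^{-\varphi}|\,dV\to0 .$$

*Proof.* After covering $K$ by finitely many small polydisks and rescaling, it suffices to treat the integral over $B_{1/2}$ when $\overline B\subset\Omega$. Let

$$\tau(A)=\int_{B\cap\{\varphi\le-A\}}e^{-\varphi}dV .$$

Then $\tau(A)\to0$ as $A\to\infty$. Fix any $A$ with $\tau(A)<\kappa$.

The integrand of (2.1), extended by zero for $\varphi>-A$, is a bounded upper semicontinuous function of the value of $\varphi$. By Fatou's lemma,

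$$\limsup_{k\to\infty}T_A(\varphi_k)\le T_A(\varphi)\le\tau(A)<\kappa .$$

So Theorem 1 applies to $\varphi_k$ for all large $k$. Now

$$|e^{-\varphi_k}-e^{-\varphi}|\le\big|\min(e^{-\varphi_k},e^A)-\min(e^{-\varphi},e^A)\big|+\mathbf 1_{\{\varphi_k<-A\}}e^{-\varphi_k}+\mathbf 1_{\{\varphi<-A\}}e^{-\varphi}.$$

Integrate over $B_{1/2}$. The first term tends to 0 by bounded convergence, the second is controlled by (2.2), and the third contributes at most $\tau(A)$. Hence

$$\limsup_{k\to\infty}\int_{B_{1/2}}|e^{-\varphi_k}-e^{-\varphi}|\,dV\le326\,\tau(A).$$

Let $A\to\infty$. $\square$

*Proof of the Main Theorem.* For $\delta\le0$ the integrand is continuous and there is nothing to prove. Let $\delta>0$, and fix $r<s<s'<1$. Multiplying $g$ by a constant, we may assume that $|g|\le1$ on $B_{s'}\times B^{(d)}_{1/2}$. For $c\in B^{(d)}_{1/2}$, the functions

$$\varphi_c=\delta\log|g(\cdot,c)|$$

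are nonpositive and plurisubharmonic on $B_{s'}$, and $\varphi_{c_k}\to\varphi_c$ pointwise whenever $c_k\to c$.

Theorem 2, with $\Omega=B_{s'}$ and $K=\overline{B_s}$, shows that $\int_{B_s}e^{-\varphi_c}dV$ tends to the finite limit $\int_{B_s}e^{-\varphi_0}dV$ as $c\to0$. The integral over $B_s$ is therefore finite for all $c$ in some polydisk $B^{(d)}_\rho$. At each such $c$, Theorem 2 with $\Omega=B_s$ and $K=\overline{B_r}$ gives the continuity of the integral over $B_r$. $\square$

*Remark.* Besides plurisubharmonicity and the upper bound, this argument uses only that $\varphi_c\to\varphi_{c_0}$ almost everywhere as $c\to c_0$. It therefore also proves the more general Theorem 7 of [13]. There $c\in\mathbb C$, the integrand is $R=|f(z,c)|^\varepsilon/|g(z,c)|^\delta$ with $f,g$ holomorphic, and $-\log R$ is assumed nonpositive and plurisubharmonic. After the highest powers of $c-c_0$ are factored out of $f$ and $g$, neither vanishes at $(z,c_0)$ for almost every $z$. At such points $R$ is continuous with values in $[1,\infty]$, as required.

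## 4. Uniform stability and distribution functions

Holomorphic dependence on a parameter played no role above, and the exponent may vary as well. We thus recover the following consequence of [7]. In [13, Theorems 6 and 8], arbitrary perturbations were treated for $n\le2$, and for $n=3$ under a restriction on $\delta$.

**THEOREM 3.** *Let $f$ be a holomorphic $J$-vector on $B$ for which (1.1) is finite, with $\delta>0$, and let $0<r<1$.*

(a) *The function $(g,\gamma)\mapsto\int_{B_r}|g|^{-\gamma}dV$ is continuous at $(f,\delta)$, where $g$ ranges over holomorphic $J$-vectors with the topology of uniform convergence on $B$.*

(b) *There are $\rho,\eta,C>0$ such that, whenever $\sup_B|g-f|<\rho$,*

$$\mathrm{Vol}\{z\in B_r:\ |g(z)|\le\alpha\}\le C\alpha^{\delta+\eta}\qquad\text{for all }\alpha>0 .$$

*Proof.* Let $g_k\to f$ and $\gamma_k\to\delta$, and fix $r<s<1$. For a large constant $M$ and all large $k$, the functions $\gamma_k\log|g_k|-M$ are nonpositive and plurisubharmonic on $B_s$. Theorem 2 gives (a). By (a), the integrals $\int_{B_r}|g|^{-\delta-\eta}dV$ are uniformly bounded once $\rho$ and $\eta$ are small, and Chebyshev's inequality gives (b). $\square$

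## Appendix: Hörmander's inequality on the polydisk

Lemma 2.1 is a special case of the $L^2$ theory of Hörmander [12] and Andreotti and Vesentini [1]. For smooth weights on a polydisk it has a short proof involving only scalar functions. We adapt the duality proof of the Brascamp–Lieb inequality presented by Cordero-Erausquin and Klartag [5], whose density step is taken from [4]. The Poincaré metric takes care of the boundary, in the manner of [1].

We use interior elliptic regularity in this form: *a distribution solution of $LF=0$, where $L$ is an elliptic differential operator with smooth coefficients, is smooth* [14, Corollary 8.3.2].

*Proof of Lemma 2.1.* Let $\langle u,v\rangle=\int_Bu\bar v\,e^{-\Phi}dV$, with norm $\|\cdot\|$, and put $M^2=\int_BHe^{-\Phi}dV$. The formal adjoint of $\bar\partial_j$ is $D_j=-\partial_j+\partial_j\Phi$, and

$$\bar\partial_kD_j-D_j\bar\partial_k=\partial_j\bar\partial_k\Phi .$$

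Define

$$Lw=\sum_jD_j(a_j\bar\partial_jw),\qquad a_j=(1-|z_j|^2)^2 .$$

The operator $L$ is formally self-adjoint and elliptic in $B$.

*Step 1: integration by parts.* Let $w\in C_c^\infty(B)$ and $\xi_j=a_j\bar\partial_jw$. Then

$$\|Lw\|^2=\sum_{j,k}\langle\bar\partial_kD_j\xi_j,\xi_k\rangle=\int_B\mathcal L_\Phi(\xi)\,e^{-\Phi}dV+\sum_{j,k}\langle\bar\partial_k\xi_j,\bar\partial_j\xi_k\rangle .$$

Every term of the last sum is nonnegative. This is clear for $j=k$. For $j\ne k$ the integrand is $a_ja_k|\bar\partial_j\bar\partial_kw|^2e^{-\Phi}$, because $a_j$ depends only on $z_j$. Since $h$ is real, (2.3) and the Cauchy–Schwarz inequality now give

$$(A.1)\qquad|\langle Lw,h\rangle|=\Big|\int_B\sum_j\xi_j\,\partial_jh\;e^{-\Phi}dV\Big|\le M\Big(\int_B\mathcal L_\Phi(\xi)\,e^{-\Phi}dV\Big)^{1/2}\le M\|Lw\| .$$

*Step 2: projection.* Let $u$ be the orthogonal projection of $h$ onto the closure of $L(C_c^\infty(B))$, and set $F=h-u$. By (A.1), $\|u\|^2=\langle u,h\rangle\le M\|u\|$. Hence $\|h-F\|\le M$, which is the required estimate.

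*Step 3: $F$ is holomorphic.* Since $F$ is orthogonal to $L(C_c^\infty(B))$, it satisfies $LF=0$ in the sense of distributions, and so it is smooth. For real $\theta\in C_c^\infty(B)$,

$$0=\langle F,L(\theta^2F)\rangle=\sum_j\langle a_j\bar\partial_jF,\ \theta^2\bar\partial_jF+2\theta F\,\bar\partial_j\theta\rangle .$$

By the Cauchy–Schwarz inequality,

$$(A.2)\qquad\int_B\theta^2\sum_ja_j|\bar\partial_jF|^2e^{-\Phi}dV\le4\int_B|F|^2\sum_ja_j|\bar\partial_j\theta|^2e^{-\Phi}dV .$$

Take $\theta=\prod_j\chi\big(\nu^{-1}\log(1-|z_j|^2)\big)$. This function has compact support in $B$, equals 1 on any given compact subset once $\nu$ is large, and satisfies $a_j|\bar\partial_j\theta|^2\le4/\nu^2$. The right side of (A.2) is thus at most $16n\|F\|^2/\nu^2$. Letting $\nu\to\infty$ gives $\bar\partial_jF=0$ for every $j$. $\square$
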